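\documentclass[a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\none}{\varnothing}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The real singularities of rational quartic spectrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A quartic spectrahedron in $3$-space is rational if the Zariski closure of its boundary is a rational surface. We determine the configurations of real singularities of these surfaces, with no genericity assumption. There are exactly $280$ configurations, in $15$ types. The general surfaces, studied by Hels{\o} and Ranestad, form exactly $53$ deformation classes. We also prove their conjecture on spectrahedral symmetroids with a line of rank-$2$-points, and extend it to a sharp statement in every degree.
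\end{abstract}

\section{Introduction}

Let $A_0,\dots,A_3$ be linearly independent real symmetric $(4\times4)$-matrices, and put
\[
A(x)=A_0x_0+A_1x_1+A_2x_2+A_3x_3,\qquad f=\det A(x).
\]
The span $V$ of the $A_i$ is a \emph{web}. We also view its elements as quadratic forms in $y_1,\dots,y_4$. The surface $S=\{f=0\}\subset\C\PP^3$ is a \emph{symmetroid}, and $x$ is a \emph{rank-$k$-point} if $A(x)$ has rank $k$. We call $V$ and $S$ \emph{spectrahedral} if $V$ contains a definite matrix. The semidefinite points then form a convex body in $\R\PP^3$, the \emph{spectrahedron}. It is \emph{rational} if $f$ is irreducible and $S$ is a rational surface.

A generic quartic symmetroid has ten nodes and is irrational. Degtyarev and Itenberg \cite{DI} found the possible positions of these nodes relative to the spectrahedron, and a second proof is given in \cite{ORSV}. Hels{\o} \cite{He} described the families of rational complex quartic symmetroids. Hels{\o} and Ranestad \cite{HR} then studied the spectrahedral symmetroids of five types:
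\begin{itemize}
\item[A.] a triple point and six nodes;
\item[B.] a tacnode and six nodes;
\item[C.] a smooth double conic and four nodes;
\item[D.] a line of rank-$2$-points and six nodes;
\item[F.] two double lines of generic rank $3$, meeting in a rank-$2$-point, and two nodes.
\end{itemize}
All these nodes are isolated rank-$2$-points. Let $a$ be the number of real nodes and $b$ the number of nodes on the spectrahedron. The necessary conditions of \cite[Theorem~1.7]{HR} leave $44$ possibilities for the pair $(a,b)$ together with the position of the other singularities. Examples are given there for all except type D with $(a,b)=(0,0)$.

\begin{conjecture}[{\cite[Conjecture~1.8]{HR}}]\label{conj}
Every spectrahedral quartic symmetroid with a line of rank-$2$-points is a limit of such symmetroids that have at least two real, isolated nodes.
\end{conjecture}

We prove this conjecture. We also remove the restriction to the five types, and classify the real singularities of every rational spectrahedral quartic symmetroid.

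\begin{definition}
Let $S$ be rational. If $S$ is normal, its \emph{essential locus} $\Gamma$ is the unique singular point that is not a rational double point (Lemma~\ref{lem:essential}). Otherwise $\Gamma$ is the reduced curve along which $S$ is singular.

We shall see that, for $S$ spectrahedral, each real singular point outside $\Gamma$ has type $A_{2m-1}$ for some $m\ge1$. The numbers $m$ form two partitions: $\beta$ for the points on the spectrahedron and $\alpha$ for the others. We write partitions as strings of digits, and $|\beta|$ for the sum of the parts. Thus $\beta=211$ stands for one $A_3$-point and two nodes on the spectrahedron.
\end{definition}

\begin{theorem}\label{thm:main}
Let $S$ be a rational spectrahedral quartic symmetroid. Every real singular point outside $\Gamma$ is a rank-$2$-point of type $A_{2m-1}$ for some $m$, and exactly one of the following holds.
\begin{enumerate}
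\item[\rm A.] $\Gamma$ is a triple point, and $|\alpha|+|\beta|\le6$.
\item[\rm B.] $\Gamma$ is a double point, which lies
\begin{enumerate}
\item[\rm 1)] on the spectrahedron, and $|\beta|\le4$, $|\alpha|\in\{0,2\}$;
\item[\rm 2)] off the spectrahedron, and $|\beta|\in\{0,2,4\}$, $|\alpha|\le2$.
\end{enumerate}
\item[\rm C.] $\Gamma$ is a smooth conic, which has
\begin{enumerate}
\item[\rm 1)] real points on the spectrahedron, and either $\beta\in\{\none,1,11\}$, $|\alpha|\in\{0,2\}$, or $\beta=2$, $\alpha=11$;
\item[\rm 2)] real points off the spectrahedron, and $\beta\in\{11,211,1111\}$, $\alpha=\none$;
\item[\rm 3)] no real points, and $\beta=11$, $\alpha=\none$.
\end{enumerate}
\item[\rm D.] $\Gamma$ is a real line of points of rank at most $2$, which contains
\begin{enumerate}
\item[\rm 1)] no rank-$1$-point, and either $\beta\in\{\none,2,11,22,211,1111\}$, $\alpha\in\{\none,1,11\}$, or $\beta\in\{11,211,1111\}$, $\alpha=2$;
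\item[\rm 2)] one rank-$1$-point, and $\beta\in\{\none,1,11\}$, $\alpha\in\{\none,1\}$, not both empty;
\item[\rm 3)] two real rank-$1$-points, and $|\alpha|+|\beta|\le3$;
\item[\rm 4)] two conjugate rank-$1$-points, and $\beta=11$, $\alpha\in\{\none,1\}$.
\end{enumerate}
\item[\rm F.] $\Gamma$ is a pair of conjugate lines of generic rank $3$, and $\alpha=\none$. The lines meet in
\begin{enumerate}
\item[\rm 1)] a rank-$2$-point on the spectrahedron, and $|\beta|\le2$;
\item[\rm 2)] a rank-$2$-point off the spectrahedron, and $|\beta|\in\{0,2\}$;
\item[\rm 3)] a rank-$1$-point, and $|\beta|\in\{0,2\}$.
\end{enumerate}
\item[\rm G.] $\Gamma$ is a pair of intersecting lines of rank-$2$-points, and $\alpha=\none$. The lines are
\begin{enumerate}
\item[\rm 1)] real, and $\beta=1111$;
\item[\rm 2)] conjugate, and $\beta\in\{1,11\}$.
\end{enumerate}
\end{enumerate}
Conversely, each of these $280$ configurations occurs.
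\end{theorem}

The types A, B, C, D, F and G contribute $139$, $68$, $14$, $46$, $10$ and $3$ configurations, respectively. A configuration records neither the nonreal singular points outside $\Gamma$ nor the analytic type of $S$ along $\Gamma$.

We call $S$ \emph{general} if it has type A, B or D.1 and six distinct complex rank-$2$-points outside $\Gamma$, or type C and four such points, or type F.1 or F.2 and two such points. This includes all the surfaces of \cite[Theorem~1.7]{HR}. Two general webs are \emph{deformation equivalent} if, after a real congruence, they are joined by a path of general spectrahedral webs of the same type. The pair $(a,b)$ does not always determine the class.

\begin{theorem}\label{thm:def}
The general rational spectrahedral quartic symmetroids form exactly $53$ deformation classes. The table lists all pairs $(a,b)$ that occur. A starred pair gives two classes, and every other pair gives one.
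\begin{center}\upshape
\begin{tabular}{llr}
\toprule
Type & $(a,b)$ & Classes\\
\midrule
A & $0\le b\le a\le6$, $a$ even & 16\\
B.1 & $(0,0),\ (2,0),\ (2,2)^*,\ (4,2)^*,\ (4,4)^*,\ (6,4)^*$ & 10\\
B.2 & $(0,0),\ (2,0)^*,\ (2,2),\ (4,2)^*,\ (4,4),\ (6,4)^*$ & 9\\
C.1 & $(2,0),\ (2,2)^*,\ (4,2)^*$ & 5\\
C.2 & $(2,2),\ (4,4)$ & 2\\
C.3 & $(2,2)$ & 1\\
D.1 & $(2,0),\ (2,2),\ (4,2)^*,\ (4,4),\ (6,4)$ & 6\\
F.1 & $(0,0),\ (2,2)$ & 2\\
F.2 & $(0,0),\ (2,2)$ & 2\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

The obstruction to $(0,0)$ in type D.1 is Lagrange's interpolation formula, and it exists in every degree.

\begin{theorem}\label{thm:line}
Conjecture~\ref{conj} is true. Moreover, let $n\ge4$, and consider the spectrahedral webs of $(n\times n)$-matrices with a real line $L$ of rank-$2$-points. Those with exactly $2n-2$ complex points of corank at least $2$ outside $L$ form a dense subset. For every web in this subset, these points are nodes. There is such a web with $a$ of them real and $b$ of them on the spectrahedron if and only if
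\[
a,b\text{ are even},\qquad a\ge2,\qquad 0\le b\le4,\qquad 0\le a-b\le2n-6.
\]
\end{theorem}

Our matrices for types B, C, D.1 and F are versions of those in \cite{HR}. The idea of adding discriminants to force a real node is due to Stevens, who used it for type C \cite[Proposition~2.8]{HR}. The splitting of the branch curve in type B is the analogue of Cayley's splitting at a node; see \cite[Theorem~1.2]{ORSV}. Related classifications, without the spectrahedral condition, concern complex quartics with a nonsimple point \cite{De}, quartics with a triple point \cite{JLP} and real Dupin cyclides \cite{MV}.

Section~\ref{sec:real} gives normal forms, the necessary conditions and the deformation classes. Section~\ref{sec:ex} contains the examples that prove sufficiency.

\section{Real singular loci of spectrahedral symmetroids}\label{sec:real}

From now on $V$ is spectrahedral. Let $\Sigma\subset S$ be the scheme defined by the $(3\times3)$-minors of $A$. For $z=(z_1,z_2)$ we write $|z|^2$ for the polynomial $z_1^2+z_2^2$, also at complex points.

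\begin{lemma}\label{lem:local}
The multiplicity of $S$ at a real point $x$ is the corank of $A(x)$. In particular, $S$ is not a cone. Suppose that $x$ has rank $2$, and let $T_x$ be the restriction of $V$ to $\ker A(x)$.
\begin{enumerate}
\item If $\dim T_x=1$, then $x$ is not a rational double point.
\item We have $\dim T_x\ge2$ if and only if $\Sigma$ has embedding dimension at most $1$ at $x$. If so, and if $x$ is an isolated point of $\Sigma$ of length $m$, then $x$ has type $A_{2m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $x$, the polynomial $f$ is a unit times the determinant of a Schur complement, whose linear part is the restriction of $A$ to $\ker A(x)$. This restriction takes a definite value, so its determinant is not identically zero. This gives the multiplicity. A real cone has a real vertex, where $A$ would vanish.

In rank $2$, write the complement as $\left[\begin{smallmatrix}g_1&g_0\\g_0&g_2\end{smallmatrix}\right]$. Its entries define $\Sigma$, which therefore has embedding dimension $3-\dim T_x$. If $\dim T_x=3$, then $x$ is a node. If $\dim T_x=2$, we diagonalize $T_x$, which contains a definite form. Then there are local coordinates $g_1,g_2,\tau$, the function $g_0$ has order at least $2$, and $g_0(0,0,\tau)$ has order $m$. For the weights $(m,m,1)$, the principal part of $g_1g_2-g_0^2$ is $g_1g_2-c\tau^{2m}$ with $c>0$. This is an $A_{2m-1}$-point. If $\dim T_x=1$, we may assume that $g_0$ and $g_1-g_2$ have order at least $2$. The equation is then a square modulo terms of order $4$, so $x$ is not a rational double point.
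\end{proof}

We use two known facts about linear systems of quadrics.

\begin{lemma}[{\cite[Lemma~1.1]{Wa}; \cite[Lemmas~2.4, 2.7 and proof of Lemma~2.5]{He}}]\label{lem:known}\leavevmode
\begin{enumerate}
\item Suppose that an irreducible quartic symmetroid is singular along an irreducible curve of generic rank $3$. Then the matrices on this curve have a common kernel vector, at which all forms of the web vanish.
\item A pencil of quadratic forms of rank at most $2$ either equals $l\cdot\langle l_1,l_2\rangle$ with $l,l_1,l_2$ independent linear forms, or consists of forms in two variables. It has no rank-$1$-point in the first case, and one or two in the second.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:essential}
Suppose that $f$ is irreducible.
\begin{enumerate}
\item If $S$ is normal and rational, it has exactly one singular point that is not a rational double point. This point is real.
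\item If $S$ is not normal, then it is not covered by lines, and its singular curve $\Gamma$ is a line, a smooth conic or a pair of intersecting lines. If $\deg\Gamma=2$, no smooth point of $\Gamma$ has rank $1$. If $\Gamma$ contains a line, then $S$ is rational.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a resolution $\pi\colon\tilde S\to S$, the length of $R^1\pi_*\mathcal O_{\tilde S}$ is $\chi(\mathcal O_S)-\chi(\mathcal O_{\tilde S})=2-1$. Rational hypersurface singularities of dimension two are rational double points.

(2) A general plane section is an irreducible quartic, so $\deg\Gamma\le3$. Assume that $S$ is covered by lines. As $S$ is not a plane or a quadric, a general point lies on just one line. The boundary of the spectrahedron is Zariski dense in $S$, so a general boundary point $x$ lies on a unique line $L$, which is real. Near $x$, all real points of $S$ are semidefinite of rank $3$. Hence $x$ is interior to the segment in which $L$ meets the spectrahedron, and its kernel vector $k$ is killed by all matrices on $L$. The tangent plane $\{k^TAk=0\}$ is thus constant along $L$, and $S$ is developable. Since $S$ is not a cone, it is the tangent surface of a nonplanar curve in $\Gamma$, that is, of a twisted cubic. Then $L$ contains only one singular point of $S$. But both ends of the segment have rank at most $2$, a contradiction.

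A line meeting $\Gamma$ twice and $S$ once more lies on $S$. So $S$ would be covered by lines if $\Gamma$ contained two skew lines, a twisted cubic, or a conic and a line outside its plane. A plane curve in $\Gamma$ has degree at most $2$. It remains to exclude three concurrent lines that are not coplanar.

Their common point is real, and its tangent cone is singular along all three. It is therefore a triple point, say $y_4^2$, and the cone is a union of three planes. This cone is the determinant of a symmetric matrix that takes a definite value. Real lines through that value meet the cone only in real points, so the three planes are real. The three lines are then real and lie in $\Sigma$. By Lemma~\ref{lem:known}, the $i$-th line is spanned by $y_4^2$ and a form $Q_i$ in $y_4$ and one more variable $y_i$. These four variables are independent, since $V$ contains a definite form. Now the first row of the matrix of $x_0y_4^2+\sum x_iQ_i$ is divisible by $x_1$, and $f$ is reducible.

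If $\deg\Gamma=2$ and a smooth point of $\Gamma$ is triple, the lines joining it to the other points of $\Gamma$ lie on $S$ and fill a plane. This is impossible. Finally, the planes through a singular line cut out a pencil of conics. The general one is irreducible, as $S$ is not covered by lines. A surface with such a pencil is rational by Noether's theorem.
\end{proof}

Most of our normal forms have the following shape, with $(2\times2)$-blocks.

\begin{lemma}\label{lem:block}
Let $A=\left[\begin{smallmatrix}sI&Z\\Z^T&W\end{smallmatrix}\right]$. Then $f=\det(sW-Z^TZ)$.
\begin{enumerate}
\item Where $s\ne0$, the scheme $\Sigma$ is defined by $sW=Z^TZ$, and its real points are semidefinite.
\item The points of $\Sigma$ with $s=0$ and $Z\ne0$ are given by $s=\det Z=k^TWk=0$, where $k$ is a nonzero column of $\adj Z$. The real ones are indefinite. These equations define the scheme $\Sigma$ near each such point with $Z^TZ\neq0$, in particular near the real ones.
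\end{enumerate}
\end{lemma}

\begin{proof}
The formula and (1) follow by taking the Schur complement of $sI$. For (2), suppose that $Z_{11}\neq0$. On $s=0$, the Schur complement of rows and columns $1$ and $3$ has entries $0$, $\det Z$ and $k^TWk$, up to units. The entries of $s(sW-Z^TZ)$ are $(3\times3)$-minors of $A$, so $s$ lies in the local ideal of $\Sigma$ when $Z^TZ\ne0$. A semidefinite matrix with $s=0$ has $Z=0$.
\end{proof}

We treat real lines of rank-$2$-points in any degree $n\geq4$. By Lemma~\ref{lem:known}, such a line is $L=y_n\langle l_1,l_2\rangle$. Put $H=\{y_n=0\}$ and $K=\{l_1=l_2=0\}$. The forms in $V$ are
\[
tP-sP'+2y_n(z_1l_1+z_2l_2),
\]
with $P$ positive definite. Let $\chi_H$, $\chi_K$ and $\chi_0$ be the monic characteristic polynomials of $P'$ with respect to $P$ on $H$, $K$ and $H\cap K$. They have degrees $n-1$, $n-2$ and $n-3$. Their roots are real, and we denote them in increasing order by $\lambda_i$, $\nu_i$ and $\mu_i$. In a basis that starts with an eigenbasis $e_1,\dots,e_{n-1}$ of $H$ and ends with a vector in $K$,
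\begin{equation}\label{eq:arrow}
A=\begin{bmatrix}\diag(d_1,\dots,d_{n-1})&u\\u^T&w\end{bmatrix},\qquad d_i=t-\lambda_is.
\end{equation}
The points of corank at least $2$ outside $L$ lie in the affine planes $\Pi_i=\{s=1,\ t=\lambda_i\}$. If $\lambda_i$ is a multiple root, then $\Pi_i\subset S$, and these points form a possibly empty affine subspace of $\Pi_i$. If $\lambda_i$ is simple, the Schur complement of the other $d_j$ is
\begin{equation}\label{eq:schur}
\begin{bmatrix}d_i&u_i\\u_i&g_i\end{bmatrix},\qquad g_i=w-\sum_{j\ne i}\frac{u_j^2}{d_j}.
\end{equation}
Let $\Sigma_i\subset\Pi_i$ be the scheme where it vanishes. A real point of $\Sigma_i$ is semidefinite if and only if the other $d_j$ have the same sign, that is, $i\in\{1,n-1\}$.

\begin{proposition}\label{prop:line}
Suppose that the $\lambda_i$ are distinct, and put $r_i=\chi_K(\lambda_i)/\chi_H'(\lambda_i)$. Then
\begin{equation}\label{eq:sum}
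r_1+\dots+r_{n-1}=1.
\end{equation}
If $e_i\notin K$, then $\Sigma_i$ is the zero scheme of a real polynomial $G_i(\tau)$ of degree at most $2$ on an affine line. The coefficient of $\tau^2$ is a nonzero multiple of $\chi_0(\lambda_i)$, and the discriminant is a positive multiple of $r_i$.

If $e_i\in K$, then $\chi_0(\lambda_i)=0$. In this case $\Sigma_i$ has no isolated points, and it is empty unless $\Pi_i\subset S$.
\end{proposition}

\begin{proof}
Interpolate $\chi_K$ at the $n-1$ points $\lambda_i$ and compare leading coefficients. This gives \eqref{eq:sum}. If $e_i\in K$, then $e_i$ is an eigenvector in $H\cap K$ and $u_i$ is constant on $\Pi_i$. The last assertions follow.

Otherwise choose $l_1,l_2$ with $l_1(e_i)=1$ and $l_2(e_i)=0$. The line $u_i=0$ in $\Pi_i$ consists of forms $B+2\tau y_nl_2$, with $B$ real, all having $e_i$ in their kernel. Let $G_i(\tau)$ be their determinant on $\{l_1=0\}$. It is a nonzero constant times $g_i$. Take $l_2$ and $y_n$ as the last two coordinates on $\{l_1=0\}$. The Desnanot--Jacobi identity for the last two rows and columns reads
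\[
\Delta_0\,G_i(\tau)=\Delta_H\Delta_K-(\Delta_0\tau+c)^2 .
\]
Here $c$ is a minor of $B$, and $\Delta_0$, $\Delta_K$ and $\Delta_H$ are the determinants of $B$ on $H\cap K$, $K$ and $H\cap\{l_1=0\}$. They are positive multiples of $\chi_0(\lambda_i)$, $\chi_K(\lambda_i)$ and $\chi_H'(\lambda_i)$. So $G_i=-\Delta_0\tau^2-2c\tau+G_i(0)$, and the discriminant is $4\Delta_H\Delta_K$. These are polynomial identities in the entries of $B$, so they also hold when $\Delta_0=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: necessity}

Let $S$ be rational. If it is normal, Lemmas~\ref{lem:local} and~\ref{lem:essential} show that $\Gamma$ is a real point $x$, of rank $1$, or of rank $2$ with $\dim T_x=1$. Otherwise $\Gamma$ is a smooth conic, contains a real line, or is a pair of conjugate intersecting lines. We compute $\Sigma$ in each case. Its real points outside $\Gamma$ will have rank $2$ and embedding dimension at most $1$, so their lengths give $\alpha$ and $\beta$. For later use, we also note conditions under which each normal form defines a rational surface.

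\subsubsection{Type A}

Here
\begin{equation}\label{eq:A}
A=\begin{bmatrix}M&u\\u^T&x_0\end{bmatrix},\qquad f=x_0f_3+f_4,\quad f_3=\det M,\quad f_4=-u^T\adj(M)u,
\end{equation}
with $M$ and $u$ linear in $x_1,x_2,x_3$. The web is spectrahedral exactly when $M$ takes a definite value. The maximal minors of $[M\ u]$ have no common factor, since it would divide $f$. By the Hilbert--Burch theorem they define a scheme $Y\subset\C\PP^2$ of length $6$.

Consider a rank-$2$-point, lying over $p\in Y$. If $M(p)$ had rank at most $1$, then $df_3(p)=0$. This forces $df_4(p)=0$, and $S$ would be singular along a line. So $M(p)$ has rank $2$. Let $k$ generate the kernel of $M$ along the cubic $C=\{f_3=0\}$ near $p$. The Schur complement of an invertible $(2\times2)$-block of $M$ shows that $Y$ is locally the zero scheme of $k^Tu$ on $C$. It also shows that $\Sigma$ has one further equation, which determines $x_0$. Thus $\Sigma\setminus\Gamma$ is isomorphic to the part of $Y$ where $M$ has rank $2$, and $|\alpha|+|\beta|\le6$. A real point of it is semidefinite if and only if $M(p)$ is.

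Conversely, the singular points of \eqref{eq:A} other than the triple point lie over $f_3=f_4=0$, with at most one over each smooth point of $C$. So $S$ is normal and rational if $C$ is smooth and $k^Tu\not\equiv0$.

\subsubsection{Type B}

The space $T_x$ is spanned by a definite form. After a congruence,
\begin{equation}\label{eq:B}
A=\begin{bmatrix}sI&Z\\Z^T&x_0N_0+N\end{bmatrix},
\end{equation}
where $Z$ is linear in $z=(z_1,z_2)$, $N$ is linear in $s$ and $z$, and $N_0$ is constant and invertible. Let $k_1,k_2$ be independent isotropic vectors of $N_0$. Let $q_1,q_2$ be the diagonal entries and $q_0$ the off-diagonal entry of $sx_0N_0+sN-Z^TZ$ in this basis. Up to a constant,
\begin{equation}\label{eq:split}
f=q_1q_2-q_0^2,\qquad q_j=s\,k_j^TNk_j-(Zk_j)^T(Zk_j)\quad(j=1,2).
\end{equation}
The variable $x_0$ occurs only in $q_0$, through a nonzero multiple of $sx_0$.

Since $S$ is normal, $\det Z\not\equiv0$, and $Z(z)\ne0$ for all complex $z\ne0$. By Lemma~\ref{lem:block}, $\beta$ lists the real intersection multiplicities of the conics $q_1,q_2$ in the affine plane $s=1$. Likewise, $\alpha$ lists the multiplicities of those real roots of $\det Z$ at which $\ker Z$ is not isotropic for $N_0$. Hence $|\beta|\le4$ and $|\alpha|\le2$.

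In type B.1 we take $N_0=I$ and $k_1=\bar k_2=(1,i)$. No real vector is isotropic, so $|\alpha|$ is even. Writing $Zk_1=(\zeta_1,\zeta_2)$ and $\xi,\eta=\zeta_1\pm i\zeta_2$, we have
\begin{equation}\label{eq:B1}
q_1=\bar q_2=sn_1-\xi\eta,\qquad 4\det Z=\eta\bar\eta-\xi\bar\xi .
\end{equation}
All complex linear forms $\xi(z)$, $\eta(z)$ and $n_1(s,z)$ arise in this way. The matrix is definite for $s=1$ and large $x_0$.

In type B.2 we take $k_1,k_2$ as the standard basis. If $Z_1,Z_2$ are the columns of $Z$, then
\begin{equation}\label{eq:B2}
q_j=sn_j-|Z_j|^2,
\end{equation}
with arbitrary real linear forms $n_j(s,z)$. The web is spectrahedral exactly when $q_1$ and $q_2$ are both positive at some point. The conics have no common real point on $s=0$. So all their real intersections are affine, and $|\beta|$ is even.

Conversely, suppose that $q_1q_2$ is reduced and that the pencil $\langle q_1,q_2\rangle$ has a smooth member. Then the part $s\neq0$ of $S$ has isolated singularities and is birational to the conic bundle $q_1=\tau^2q_2$. The rest of $S$ is given by $s=\det Z=0$. There $q_0^2=q_1q_2$, and $\partial_s\partial_{x_0}f$ is a nonzero multiple of $q_0$. So $S$ is normal and rational if, in addition,
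\begin{equation}\label{eq:normal}
\det Z\text{ and }q_1q_2\text{ have no common zero on the line }s=0.
\end{equation}

\subsubsection{Type C}

The plane of $\Gamma$ does not lie in $S$, so Lemmas~\ref{lem:known} and~\ref{lem:essential} show that all points of $\Gamma$ have rank $2$. Their linear factors form an unramified double cover of $\Gamma\cong\C\PP^1$, which splits. So the forms on $\Gamma$ are products $l(\tau)l'(\tau)$, where the degrees in $\tau$ add up to $2$. Again because the plane does not lie in $S$, both degrees are $1$, and the two factors sweep out complementary $2$-dimensional spaces $U,U'$ of linear forms. Conjugation either preserves or exchanges $U$ and $U'$.

We show that in both cases $V$ consists of matrices
\begin{equation}\label{eq:C}
\begin{bmatrix}sI&Z\\Z^T&tI\end{bmatrix},\qquad
Z=\begin{bmatrix}z_1+w_1&w_2-z_2\\w_2+z_2&z_1-w_1\end{bmatrix}.
\end{equation}
Such a matrix has determinant $(st-|z|^2-|w|^2)^2-4|z|^2|w|^2$. It is definite if and only if $st>(|z|+|w|)^2$. We have $\det Z=|z|^2-|w|^2$ and $\tr Z^TZ=2(|z|^2+|w|^2)$. The traceless part of $Z^TZ$ has the entries $2(z_1w_1+z_2w_2)$ and $2(z_1w_2-z_2w_1)$. Orthogonal changes in the two blocks rotate $z$ and $w$ independently, and can exchange them.

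Suppose that $U$ and $U'$ are real. The plane of $\Gamma$ consists of block off-diagonal matrices, and we normalize the diagonal blocks of one definite matrix to $I$. Then $V$ is given by
\begin{equation}\label{eq:C2}
s=t,\qquad c_0s+c_1z_1+c_2w_1=0,\qquad c_0\ge0,\quad c_1\ge c_2\ge0 .
\end{equation}
The conic is $s=|z|^2-|w|^2=0$. It is smooth if and only if $c_1>c_2$. It has real points, all indefinite, so this is type C.2. The web is spectrahedral if and only if $c_0<c_1$. On $s=1$, the scheme $\Sigma$ is the disjoint union of
\[
\{w=0,\ |z|^2=1,\ c_1z_1=-c_0\}\quad\text{and}\quad\{z=0,\ |w|^2=1,\ c_2w_1=-c_0\}.
\]
The first contributes $11$ to $\beta$. The second contributes $11$, $2$ or nothing, as $c_2>c_0$, $c_2=c_0$ or $c_2<c_0$.

Suppose now that $U'=\bar U$. A basis $\zeta_1,\zeta_2$ of $U$ identifies $\R^4$ with $\C^2$, and the real forms in the plane of $\Gamma$ are Hermitian. Hermitian forms are the matrices \eqref{eq:C} with $w=0$. A fourth generator of $V$ is a Hermitian form plus $\re\phi$, for a complex quadratic form $\phi$. If $\phi$ is degenerate, say $\phi=c\zeta_2^2$ with $c$ real, then $f=(st-|z|^2)^2-c^2s^2v^2$, where $v$ is the coefficient of this generator. This is reducible. So we may take $\phi=2\zeta_1\zeta_2$, and $V$ is given by
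\begin{equation}\label{eq:C1}
w_2=0,\qquad c_0s+c_1z_1+c_2w_1+c_3t=0,\qquad c_1,c_2\ge0 .
\end{equation}
Put $\delta=4c_0c_3$. The web is spectrahedral if and only if $\delta<\max(c_1^2,c_2^2)$. The conic $w_1=st-|z|^2=0$ is smooth if and only if $\delta\ne c_1^2$. It has real points, all semidefinite, if $\delta<c_1^2$, and none if $\delta>c_1^2$. On $w_1=1$, the scheme $\Sigma$ is the disjoint union of
\[
\{z=0,\ st=1,\ c_0s^2+c_2s+c_3=0\}\quad\text{and}\quad\{s=t=0,\ |z|^2=1,\ c_1z_1=-c_2\}.
\]
So $\beta$ lists the multiplicities of the nonzero real roots of $c_0s^2+c_2s+c_3$. Moreover, $\alpha$ is $11$, $2$ or $\none$, as $c_1>c_2$, $c_1=c_2$ or $c_1<c_2$. In type C.1, $\beta=2$ forces $c_2^2=\delta<c_1^2$, hence $\alpha=11$. In type C.3 we have $c_1^2<\delta<c_2^2$, hence $\beta=11$ and $\alpha=\none$.

Conversely, write the linear relation in \eqref{eq:C2} or \eqref{eq:C1} as $c_1z_1+\ell=0$. We claim that $S$ is irreducible and rational if $c_1\ne0$ and $\ell\not\equiv0$. Put $(v,g)=(s,|w|^2)$ or $(w_1,st)$, respectively, and $z=r(\cos\theta,\sin\theta)$. Then
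\[
f=\big((v+r)^2-g\big)\big((v-r)^2-g\big).
\]
No component of $S$ lies in $z_1|z|^2=0$. So a dense subset of $S$ is swept out by the conics $(v-\ell/(c_1\cos\theta))^2=g$. They are parameterized by a rational curve, and the general one is smooth. Thus $S$ is irreducible and unirational, hence rational. Finally, $f$ is reduced, because $S$ has real rank-$3$-points.

\subsubsection{Types D and G.1}

Let $L\subset\Gamma$ be a real line. It lies in $\Sigma$ by Lemma~\ref{lem:local}. A second line in $\Gamma$ would be real too, and so would also lie in $\Sigma$.

\emph{No rank-$1$-point on $L$.} We use \eqref{eq:arrow} with $n=4$. The $\lambda_i$ are distinct, as $S$ contains no plane. Let the unit vector $c=(c_1,c_2,c_3)$ span $H\cap K$. The root of $\chi_0$ is $\mu=\sum c_i^2\lambda_i$, and $\nu_1\le\mu\le\nu_2$. In an orthonormal basis of $K$ that starts with $c$, the matrix of $P'$ is determined by $\mu,\nu_1,\nu_2$, up to the sign of its off-diagonal entry. Hence $\lambda$, $(c_i^2)$ and $\nu$ determine the web up to congruence, and all values with $\nu_1\le\mu\le\nu_2$ occur.

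For $i\in\{1,3\}$, the equality $\mu=\lambda_i$ forces $c=\pm e_i$, and then $\Sigma_i$ is empty. By Proposition~\ref{prop:line}, each of $\Sigma_1$ and $\Sigma_3$ therefore contributes $11$, $2$ or nothing to $\beta$. It contributes $11$ whenever $r_i>0$, since then $\chi_K(\lambda_i)>0\ge\chi_K(\mu)$. If $\Sigma_2$ is finite, then $|\alpha|\le2$. If $\alpha=2$, then $r_2=0$, so $r_1$ or $r_3$ is positive by \eqref{eq:sum}. This proves D.1.

Suppose that $\Sigma_2$ is infinite. Then $e_2\notin K$ and $\Delta_0=\Delta_K=0$ in the proof of Proposition~\ref{prop:line}, so
\[
G_2=\det\begin{bmatrix}0&h&0\\h&*&*\\0&*&h'\end{bmatrix}=-h^2h',\qquad -h^2=\Delta_H\ne0 .
\]
Thus $G_2\equiv0$ means that $B$ vanishes on $K$, that is, $\nu_1=\nu_2=\lambda_2$. Then $r_1,r_3>0$ and $\beta=1111$. This is G.1.

Conversely, let the $\lambda_i$ be distinct. The residual conics $w=\sum u_i^2/d_i$ in the planes through $L$ have discriminant $\chi_K/\chi_H$, up to a nonzero constant. Hence $f$ is irreducible unless some $\Pi_i$ lies in $S$. This happens only if $c=\pm e_i$ and $\chi_K(\lambda_i)=0$.

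\emph{One rank-$1$-point on $L$.} Now $L=y_4\langle y_4,l\rangle$. The matrix again has the shape \eqref{eq:arrow}, with distinct $\lambda_i$. This time the coordinates are $s,t,z,w$, and $u=cz+u^0(s,t)$ with $c\ne0$. By \eqref{eq:schur}, $\Sigma_i$ is one reduced real point if $c_i\ne0$. It is empty if $c_i=0$, since $\Pi_i\not\subset S$. This proves D.2.

\emph{Two rank-$1$-points on $L$.} Here
\begin{equation}\label{eq:D3}
A=\begin{bmatrix}D&Z\\Z^T&N\end{bmatrix},\qquad \phi(N)=w,
\end{equation}
where $D$, $Z$ and $w$ are linear in $s,t$, and the symmetric matrix $N$ is otherwise arbitrary. We have $\phi(N)=N_{12}$ in type D.3 and $\phi(N)=\tr N$ in type D.4. As $D$ takes a definite value, a congruence leads to one of two cases:
\begin{itemize}
\item[(i)] $D=\diag(s,t)$, and $Z$ has rows $t\zeta_1^T$ and $s\zeta_2^T$. Put $g=stw-t^3\phi(\zeta_1\zeta_1^T)-s^3\phi(\zeta_2\zeta_2^T)$.
\item[(ii)] $D=sI$ and $Z=tZ_0$. Put $g=sw-t^2\phi(Z_0^TZ_0)$.
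\end{itemize}
No plane in $\{\det D=0\}$ lies in $S$. This is equivalent to $\zeta_1,\zeta_2\ne0$ in (i) and to $\det Z_0\ne0$ in (ii). These planes then meet $\Sigma$ only in $L$.

In any other plane through $L$, the complement $N'=N-Z^TD^{-1}Z$ runs through the solutions of $\phi(N')=g/(st)$ or $\phi(N')=g/s$, respectively. The conic $\det N'=0$ is smooth if $g\ne0$, and a pair of lines if $g=0$. So $g\not\equiv0$ by Lemma~\ref{lem:essential}. Conversely, these conditions make $f$ irreducible.

It follows that $\Sigma\setminus L$ is the scheme of roots of $g$ with $\det D\ne0$. A real root gives a semidefinite point exactly when $D$ is definite. This proves D.3. In type D.4, the web is spectrahedral if and only if $g>0$ at some point where $D$ is positive definite. Now $g(1,t)$ has negative leading coefficient, and in (i) also negative constant term. So it has two positive roots and one negative root in (i), and two distinct real roots in (ii). This proves D.4.

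\subsubsection{Types F and G.2}

Let $\Gamma=L\cup\bar L$, and suppose first that $L$ has generic rank $3$. The kernel vector $p$ of Lemma~\ref{lem:known} is not real, since a definite form vanishes at it. Take $p=(1,i,0,0)$. Then $A$ has the shape \eqref{eq:B}, where $N_0$ is the point $L\cap\bar L$ and may now have rank $1$. Both entries of $(1,i)Z$ vanish on $L$, so we may assume that they are multiples of $z_1+iz_2$. Since $\det Z\not\equiv0$, we can arrange that
\begin{equation}\label{eq:F}
Z=\begin{bmatrix}z_1&-z_2\\z_2&z_1\end{bmatrix},\qquad N_0=\diag(1,\kappa).
\end{equation}
The types F.1, F.2 and F.3 correspond to $\kappa>0$, $\kappa<0$ and $\kappa=0$. The plane $s=0$ meets $S$ only in $\Gamma$, so $\alpha=\none$. On $s=1$, the scheme $\Sigma$ is $x_0N_0+N=|z|^2I$.

If $\kappa=1$, this amounts to two affine linear equations in $z$, and $\beta\in\{\none,1\}$. If $\kappa\ne1$, we shift $x_0$ so that $N=\left[\begin{smallmatrix}h'&h\\h&h'\end{smallmatrix}\right]$. Put $g=h'-|z|^2$ on $s=1$. Then $\Sigma$ is $x_0=g=h=0$ there. It is finite, so $h\not\equiv0$ and $|\beta|\in\{0,2\}$. This proves F.

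Conversely, let $\kappa\ne1$ and $h\not\equiv0$. The lines $s=|z|^2=0$ are singular, and they have generic rank $3$ by Lemma~\ref{lem:block}. If $\kappa\neq0$, the conics in \eqref{eq:split} are $g\pm\epsilon h$ with a constant $\epsilon\ne0$, and their product is not a square. If $\kappa=0$, then $f=(x_0+g)g-h^2$ on $s=1$, with $g$ and $h$ coprime. In both cases $f$ is irreducible.

Suppose next that $L\subset\Sigma$. By Lemma~\ref{lem:essential}, only $L\cap\bar L$ can have rank $1$, so the forms on $L$ have a common factor $l$. Since the plane of $\Gamma$ does not lie in $S$, the forms $l$ and $\bar l$ are independent. Hence $L\cap\bar L$ is $l\bar l$, and $L=l\langle\bar l,l'\rangle$. For the same reason, $l,\bar l,l',\bar l'$ are independent. The real forms in the web are
\begin{equation}\label{eq:G}
sP+x_0l\bar l+z\,ll'+\bar z\,\bar l\bar l',\qquad z\in\C,
\end{equation}
with $P$ definite. This has the shape \eqref{eq:B} with $N_0=I$. Up to a constant, $sq_1$ is the determinant of the restriction to $\{\bar l=0\}$, which does not involve $\bar z$. So $q_1$ is a complex binary quadratic form in $s$ and $z$. By \eqref{eq:split}, $f$ is irreducible if and only if $q_1$ has distinct roots. Each root with $s\ne0$ gives a real node on the spectrahedron. This proves G.2. \qed

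\subsection{Proof of Theorem~\ref{thm:line}}

By Proposition~\ref{prop:line} and the discussion before it, there are exactly $2n-2$ points of corank at least $2$ outside $L$ if and only if $\chi_H$ has simple roots and is coprime to $\chi_K\chi_0$. This condition on $P'$ is Zariski open. It is nonempty by Section~\ref{sec:alln}, so it holds on a dense set. The entries of \eqref{eq:schur} are then local coordinates at each of the points, which are therefore nodes.

The two nodes in $\Pi_i$ are real if $r_i>0$ and conjugate if $r_i<0$. Real nodes lie on the spectrahedron exactly for $i\in\{1,n-1\}$. By \eqref{eq:sum}, some $r_i$ is positive. This gives the conditions on $(a,b)$. Section~\ref{sec:alln} shows that they are sufficient.

Conjecture~\ref{conj} follows for real lines. Let $L=l\langle l_1,l_2\rangle$ be a nonreal line of rank-$2$-points on a spectrahedral quartic, possibly reducible. If $l$ is real up to a scalar, then $V$ contains $l\cdot U$ for a real space $U$ of dimension $3$. So it contains a real line of rank-$2$-points. Otherwise all forms on $L$ and $\bar L$ vanish on the real plane $l=\bar l=0$ in $\R^4$, so they do not span the web. The two lines therefore meet, and $V$ has the form \eqref{eq:G}.

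After perturbing $l'$ and $P$, the forms $l,\bar l,l',\bar l'$ are independent, and $P$ is not proportional to $l'\bar l'$ on $l=\bar l=0$. The latter says that the coefficient of $z^2$ in $q_1$ is nonzero. Adding $\re(\epsilon l^2)$ to $P$ varies the coefficient of $s^2$, so we can make the roots distinct. The resulting web has a line of rank-$2$-points and two real, isolated nodes. \qed

\subsection{Deformation classes of general symmetroids}

We prove Theorem~\ref{thm:def}. The computations above show that, for general $S$, the scheme $\Sigma\setminus\Gamma$ is reduced. At its points, the web meets the variety of rank-$2$-matrices transversally. So these points move continuously along a path of general webs, and $(a,b)$ is constant. We now count the classes type by type.

\subsubsection{Type A}

Generality is an open condition on \eqref{eq:A}, so we may assume that $C$ is smooth. The symmetric determinantal representations of a smooth plane cubic correspond, up to congruence, to its three points of order two \cite[Section~4.1]{Do}. A real representation gives a real point $p$ of order two. It is determined by $p$ up to sign and real congruence, since the complex congruence is unique up to a scalar.

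Take real Weierstrass coordinates $x,y$, with origin $O$ at infinity and $p=(0,0)$. The matrix
\begin{equation}\label{eq:M}
M=\begin{bmatrix}1&0&x\\0&x&y\\x&y&(e+e')x-ee'\end{bmatrix},\qquad \det M=-y^2-x(x-e)(x-e'),
\end{equation}
has kernel $k=(-x,-y/x,1)$ on $C$. The functions $k^Tu$ fill the space $\langle1,x,y,x^2,xy,y/x\rangle$. So $Y$ runs through the complete linear system $|5O+p|$, and \eqref{eq:M} is the representation that belongs to $p$. The divisor $Y$ determines $u$ up to a scalar and the columns of $M$. Hence it determines the web up to congruence.

The matrix $M$ takes a definite value exactly when $(x-e)(x-e')<0$ for some $x>0$. We may thus take $e'=1$ and $e<1$, $e\neq0$. The real curve has two components, and $M$ is semidefinite exactly on the oval. The point $p$ lies on the oval if and only if $e<0$. The points of $Y$ add up to $p$, and a conjugate pair adds up to a point of the identity component. So $b$ is odd for $e<0$ and even for $0<e<1$. In particular, $b$ confines $e$ to an interval.

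Fix $e$ and $(a,b)$, with $b$ of the right parity. The reduced real divisors of degree $6$ with these invariants form a connected manifold. Their sum maps this manifold onto the real component through $p$. This map is a fibre bundle, because it is equivariant for translations by the identity component.

If $a>0$, choose a real component that carries points, and move each of them to the next. This loop maps to a loop of degree $1$, so the fibre is connected. If $a=0$, write $C=\C/(\mathbb Z+i\omega\mathbb Z)$ with $\omega>0$, so that $p=\frac12$. Let $\sigma\in\R/\mathbb Z$ be the sum of the real parts of the three points with imaginary part in $(0,\omega/2)$. The fibres of $\sigma$ are connected by the same reasoning, and the condition on $Y$ is $\sigma=\pm\frac14$. The involution $y\mapsto-y$ exchanges the two values and acts on $M$ by a congruence. Thus each pair $(a,b)$ gives one class.

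\subsubsection{Type B}

The web is general exactly when three conditions hold: the conics meet in four distinct affine points, $\det Z$ has distinct roots, and $Zk_j\ne0$ for all complex $z\neq0$. Together they imply \eqref{eq:normal}.

Identify the real $z$-plane with $\C$. By these conditions, we can write $(\xi,\eta)$ in type B.1, and $(Z_1,Z_2)$ in type B.2, as
\[
(z,Rz),\qquad Rz=\rho z+\sigma\bar z,\qquad \rho\sigma\ne0,\quad \det R=|\rho|^2-|\sigma|^2\ne0 .
\]
Apart from this, we only need the conics to be transversal and the roots of $\det Z$ to be distinct. Changing the choices replaces $R$ by its inverse or a conjugate, or multiplies it by a scalar, which may be complex in type B.1. So the sign of $\det R$ is a deformation invariant.

In type B.1, the roots of $\det Z$ are real when $1$ separates the singular values of $R$. Exchanging $\xi$ and $\eta$, we may assume that the smaller singular value is less than $1$. This leaves four connected sets of maps $R$, given by the sign of $\det R$ and by $a-b\in\{0,2\}$.

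In type B.2, the roots of $\det Z$ are the eigenvectors of $R$. Up to $R\mapsto-R$ there are three connected sets:
\[
0<|\rho|<|\sigma|,\qquad |\im\rho|<|\sigma|<|\rho|,\qquad 0<|\sigma|<|\im\rho| .
\]
The first two have $a-b=2$ and opposite signs of $\det R$. The third has $a=b$.

Now fix $R$. The real pencil of conics has fixed quadratic parts without a common zero, and arbitrary affine parts. Suppose that some member has a definite quadratic part. This is so in type B.2, and in type B.1 exactly when $\det R<0$. In suitable affine coordinates, the pencil is spanned by
\[
z_1^2-\gamma_1z_2-\gamma_2,\qquad z_2^2-\gamma_3z_1-\gamma_4 .
\]
For fixed $\gamma_1\ne0$, eliminating $z_2$ identifies the triples $(\gamma_2,\gamma_3,\gamma_4)$ with the monic quartics without cubic term. The quartics with distinct roots, $b$ of them real, form a connected set. For $b=4$, $2$ and $0$, the two signs of $\gamma_1$ are joined through $\gamma=(0,1,0,1)$, $(0,1,1,0)$ and $(0,-1,0,-1)$. So each $b\in\{0,2,4\}$ gives a nonempty connected set.

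In type B.2, the interiors of the two ellipses must also overlap. This is automatic for $b>0$. For $b=0$ the ellipses are nested. Exchanging them preserves the three kinds of $R$, so we may assume that $q_2>0$ on $\{q_1\ge0\}$. This is a convex condition on $q_2$. The pairs that are not transversal are then bitangent, so their pencil contains a double line. They satisfy $\gamma_1=\gamma_2=0$ or $\gamma_3=\gamma_4=0$. Removing this set of codimension $2$ preserves connectedness.

In the remaining case, B.1 with $\det R>0$, the pencil is spanned by the real and imaginary parts of $z^2+\gamma_1\bar z-\gamma_2$ in suitable coordinates, with $\gamma_j\in\C$. It contains no double line, so there are no nonreal tangencies. For $\gamma_1\ne0$, the critical values of $z\mapsto z^2+\gamma_1\bar z$ form a deltoid, which is a simple closed curve. We have $b=4$ for $\gamma_2$ inside it and $b=2$ outside. So both values give connected sets, and $b=0$ does not occur.

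An open subset of a product with nonempty connected fibres over a connected base is connected. We obtain $2\cdot3+2\cdot2=10$ classes of type B.1 and $3\cdot3=9$ of type B.2, distributed as in the table.

\subsubsection{Type C}

The general webs \eqref{eq:C2} form the two convex regions $0\le c_0<c_2<c_1$ and $0<c_2<c_0<c_1$. They give $(4,4)$ and $(2,2)$.

A web \eqref{eq:C1} is general when $\delta\notin\{0,c_2^2\}$ and $c_1\notin\{0,c_2\}$. Rescaling the blocks and changing signs, we can make $c_0=|c_3|$. So the web depends only on $(\delta,c_1^2,c_2^2)$. Type C.3 is the convex region $0<c_1^2<\delta<c_2^2$. Type C.1 consists of five convex regions:
\begin{itemize}
\item $c_2^2<\delta<c_1^2$ gives $(2,0)$;
\item $\delta<c_2^2<c_1^2$ gives $(4,2)$, once for each sign of $\delta$;
\item $\delta<c_1^2<c_2^2$, with $c_1>0$, gives $(2,2)$, once for each sign of $\delta$.
\end{itemize}
The two nodes on the spectrahedron lie on the same side of the plane of $\Gamma$ if and only if the roots of $c_0s^2+c_2s+c_3$ have the same sign, that is, $\delta>0$. So the five regions are different classes.

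\subsubsection{Type D.1}

The web is general when none of $\mu,\nu_1,\nu_2$ equals a $\lambda_i$. Replacing $s$ by $-s$ if necessary, we have $\lambda_1<\mu<\lambda_2$. These numbers mark planes through $L$ that depend only on the web, so the numbering of the $\Pi_i$ is now intrinsic. The signs of the $r_i$ are therefore deformation invariants.

Since $\nu_1\le\mu\le\nu_2$, there are two positions for $\nu_1$ and three for $\nu_2$ relative to the $\lambda_i$. Each combination is a connected set of parameters. We have
\[
r_1>0\iff\nu_1>\lambda_1,\qquad r_2>0\iff\nu_2>\lambda_2,\qquad r_3>0\iff\nu_2<\lambda_3 .
\]
The six sign patterns are $({+}{+}{+})$, $({+}{-}{+})$, $({+}{+}{-})$, $({-}{+}{+})$, $({-}{-}{+})$ and $({-}{+}{-})$. They give $(6,4)$, $(4,4)$, $(4,2)$, $(4,2)$, $(2,2)$ and $(2,0)$.

\subsubsection{Types F.1 and F.2}

The web is general when $\kappa\ne1$, the function $h$ is not constant, and $g$ has distinct roots on the line $h=0$. In type F.1 we may take $\kappa>1$, and every web is spectrahedral. The nonconstant $h$ form a connected set, and each value of $b$ confines the constant term of $g$ to a half-line. This gives two classes.

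In type F.2, the conics $g\pm\epsilon h$ are arbitrary real circles with different centres and overlapping discs. They either cross or are nested. Up to exchanging the circles, each case is a connected set. This gives two classes as well. \qed

\section{Examples realizing the configurations}\label{sec:ex}

It remains to prove the existence statements of Theorems~\ref{thm:main} and~\ref{thm:line}.

\subsection{Symmetroids with a triple point}

Let $|\alpha|+|\beta|$ be even. Take \eqref{eq:M} with $e'=1$, and with $e=-1$ if $|\beta|$ is odd and $e=\frac12$ otherwise. Choose a real divisor of degree $6$ with multiplicities $\beta$ on the oval and $\alpha$ on the other real component. Its sum lies in the component of $p$. A translation by a point of the identity component moves it into $|5O+p|$. The corresponding $u$ gives the example.

Let $|\alpha|+|\beta|$ be odd, and take
\[
M=\begin{bmatrix}x_1&0&x_2\\0&x_2&x_1\\x_2&x_1&x_3\end{bmatrix}.
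\]
The cubic $C$ is parameterized by $(\tau:\tau^2:1+\tau^3)$. It has a node at $(0:0:1)$, where $M$ has rank $1$. At its other points the kernel is $k=(\tau^2,1,-\tau)$, and $M$ is semidefinite exactly for $\tau>0$. The products $k^Tu$ are all polynomials in $\tau$ of degree at most $5$. Choose one of degree $5$ with nonzero constant term, positive roots of multiplicities $\beta$ and negative roots of multiplicities $\alpha$. At the node, $df_4=-u_1^2dx_2-u_2^2dx_1\ne0$, so $S$ has no singular point over it. Thus $S$ is normal and has the required configuration.

\subsection{Symmetroids with a nonrational double point}

For type B.1, choose a real divisor $X$ of degree $4$ on a circle. Let its real part have the multiplicities $\beta$, together with one extra simple point if $|\beta|$ is odd. Let $q_1$ be a smooth nonreal member of the pencil of conics through $X$. As $s=0$ take a real line, transversal to $q_1$, which contains the extra point, if there is one, and no other point of $X$.

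The two points of $q_1$ on this line are not conjugate, and at most one is real. So in \eqref{eq:B1} we may assume that $\xi\bar\xi$ is definite, and it is coprime to $\eta\bar\eta$. Replacing $(\xi,\eta)$ by $(c\xi,\eta/c)$ preserves $q_1$ and turns $\det Z$ into a multiple of $\eta\bar\eta-c^4\xi\bar\xi$. For suitable $c>0$, this form has two real roots, a double root or no real root. Condition \eqref{eq:normal} holds in each case. This realizes $\alpha=11$, $2$ and $\none$.

For type B.2, let $q_1$ be a circle and $X$ a real divisor of degree $4$ on it with real part $\beta$. Let $q_2$ be a nearby real conic that cuts out $X$. Choose the signs so that both are positive inside. As $s=0$ take a real line that misses $X$ and both closed discs. In suitable coordinates we get \eqref{eq:B2}, with
\[
Z_1=z,\qquad Z_2=Rz,\qquad R=O_\theta\diag(\rho_1,\rho_2),\qquad \rho_1>\rho_2>0,
\]
where $O_\theta$ is an arbitrary rotation. The discriminant of $\det Z$ is $(\rho_1+\rho_2)^2\cos^2\theta-4\rho_1\rho_2$. It can be positive, zero or negative, and \eqref{eq:normal} holds. This realizes $\alpha=11$, $2$ and $\none$.

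To get $\alpha=1$, number the conics so that the second disc does not lie in the first. As $s=0$ take a tangent of $q_2$ that misses the first closed disc. Now $\rho_2=0$, and we put $\theta=0$. Then $\det Z$ has two simple real roots. At one of them $q_1q_2\ne0$, and it gives a node. At the other $Z_2=0$, and along the corresponding line $\partial_sf$ is a nonzero multiple of $q_1n_2$. This does not vanish, because $q_2$ is smooth. So $S$ is normal and $\alpha=1$.

\subsection{Symmetroids with a smooth double conic}

In \eqref{eq:C1} take
\[
c_2=1,\qquad c_1\in\{2,1,\tfrac12\},\qquad (c_0,c_3)\in\{(1,-1),(1,0),(0,0)\}.
\]
This gives the nine configurations of type C.1 with $\beta\ne2$. The tenth is given by $(c_0,c_1,c_2,c_3)=(1,3,2,1)$, and type C.3 by $(1,1,3,1)$. For type C.2, take $c_1=4$, $c_2=2$ and $c_0\in\{1,2,3\}$ in \eqref{eq:C2}.

\subsection{Symmetroids with a real double line}

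For type D.1, first take $\nu_1<\lambda_2<\nu_2$, so that $r_2>0$. The positions of $\nu_1$ relative to $\lambda_1$ and of $\nu_2$ relative to $\lambda_3$ give all six partitions $\beta$. We get $\alpha=11$ for $\mu$ close to but different from $\lambda_2$. We get $\alpha=1$ for $\mu=\lambda_2$ and $c\ne\pm e_2$, and $\alpha=\none$ for $c=e_2$. In particular, $\alpha=\beta=\none$ occurs, so the passage to a limit in Conjecture~\ref{conj} is needed.

For $\alpha=2$, take $\nu_2=\lambda_2$ and $\lambda_1<\mu<\lambda_2$. The three positions of $\nu_1<\mu$ relative to $\lambda_1$ give $\beta=11$, $211$ and $1111$. For type G.1, take $\nu_1=\mu=\nu_2=\lambda_2$ and $c\ne\pm e_2$.

For type D.2, take $u_i=c_iz+s$ with any $c\ne0$. Then $f$ is linear in $w$ with coprime coefficients, so it is irreducible. The support of $c$ can be chosen freely.

For type D.3, use case (i) of \eqref{eq:D3}. As $\phi(\zeta\zeta^T)$ takes all real values for $\zeta\neq0$, every nonzero binary cubic occurs as $g$. Choose it with positive roots of multiplicities $\beta$, negative roots of multiplicities $\alpha$ and all other roots at $s=0$.

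For type D.4, take unit vectors $\zeta_j$ and $w=2(s+t)$ in case (i), and $Z_0=I$, $w=s$ in case (ii).

\subsection{Symmetroids with two conjugate double lines}

In \eqref{eq:F} take $\kappa\in\{2,-1,0\}$, $h'=s$ and $h=(z_1-cs)/3$ with $c\in\{0,1,2\}$. The matrix is definite at $s=1$, $x_0=0$, $z=0$. This gives $\beta=11$, $2$ and $\none$ in each of the types F.1, F.2 and F.3.

Next take $\kappa=1$ and $N=\left[\begin{smallmatrix}cz_1&-z_2\\-z_2&-cz_1\end{smallmatrix}\right]$ with $c\in\{1,2\}$. Then
\[
f=(sx_0-|z|^2)^2-s^2(c^2z_1^2+z_2^2)
\]
is irreducible, and $\beta=1$. By Lemma~\ref{lem:block}, the two lines have generic rank $3$ for $c=2$ and rank $2$ for $c=1$. These are examples of types F.1 and G.2. A general web \eqref{eq:G} has type G.2 with $\beta=11$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Symmetroids of degree $n$ with a line of rank-$2$-points}\label{sec:alln}

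We use the converse of Cauchy's interlacing theorem, due to Fan and Pall \cite{FP}. Let $\lambda_1\le\dots\le\lambda_m$ and $\mu_1\le\dots\le\mu_{m-k}$ satisfy $\lambda_j\le\mu_j\le\lambda_{j+k}$. Then some real symmetric matrix with eigenvalues $\lambda$ has a principal submatrix with eigenvalues $\mu$.

Fix $\lambda_1<\dots<\lambda_{n-1}$, a nonempty set $J\subset\{1,\dots,n-1\}$ and an index $i_0\in J$. Let $\nu_1<\dots<\nu_{n-2}$ be the numbers $\lambda_i\pm\epsilon$ with $i\ne i_0$. For small $\epsilon>0$, the number $r_{i_0}$ is close to $1$, and the choice of signs prescribes the signs of the other $r_i$. Choose them so that $r_i>0$ exactly for $i\in J$.

The numbers $\nu_j$ and $\nu_{j+1}$ are close to two different elements of $\{\lambda_j,\lambda_{j+1},\lambda_{j+2}\}$. So we can pick
\[
\mu_j\in(\nu_j,\nu_{j+1})\cap(\lambda_j,\lambda_{j+2}),\qquad j=1,\dots,n-3,
\]
different from all $\lambda_i$. By the theorem of Fan and Pall, $\diag(\mu)$ extends to a symmetric matrix with eigenvalues $\lambda$ on a space $H$. It also extends to one with eigenvalues $\nu$ on a space $K$. Glue $H$ and $K$ along their common subspace to form $\R^n$. Let $P=I$, and let $P'$ be any common extension of the two matrices.

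The resulting web has exactly $2n-2$ points of corank at least $2$ outside $L$. The real ones are those in the planes $\Pi_i$ with $i\in J$. Thus $a=2|J|$ and $b=2|J\cap\{1,n-1\}|$, and every pair in Theorem~\ref{thm:line} occurs.

\end{document}
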